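\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\riesz}{\mathcal R}
\DeclareMathOperator{\conv}{conv}

\title{Tangent flags, polyhedral cones and Riesz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cabrer and Mundici proved that the Riesz space $\riesz(X)$ of piecewise linear functions on a compact set $X\subseteq\R^n$ has only archimedean principal quotients iff $X$ has no outgoing Frenet tangent. We characterize this property for every Riesz space $R$, assuming neither finite generation nor a unit. All principal quotients of $R$ are archimedean iff the positive cone of $R$ has no outgoing Severi-Bouligand tangent, iff every finite-dimensional subspace of $R$ has a polyhedral positive cone. Subspaces of dimension three suffice. For $\riesz(X)$ the condition says that $X$ meets every simplex in a set whose convex hull is a polytope. In Hilbert space both implications of the Cabrer-Mundici theorem fail. We recover them, for all semisimple abelian lattice-ordered groups, by replacing Frenet frames with flags. Finally, for $n\geq 2$ the compact subsets of $\R^n$ without outgoing tangents form a complete coanalytic set.
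\end{abstract}

\maketitle

\section{Introduction}

Tangent directions of arbitrary subsets of euclidean space go back to Severi \cite{sev} and Bouligand \cite{bou}. We use them with the terminology of \cite{cabmun}:

\begin{definition}\label{def:sb}
Let $x\in X\subseteq\R^n$. A {\it Severi-Bouligand tangent} of $X$ at $x$ is a limit $u$ of unit vectors $(x_i-x)/\|x_i-x\|$, where $x_i\in X\setminus\{x\}$ and $x_i\to x$. It is {\it outgoing} if $x+tu\notin X$ for all sufficiently small $t>0$.
\end{definition}

An abelian lattice-ordered group ($\ell$-group), and in particular a Riesz space, is {\it strongly semisimple} if each of its principal ideals is an intersection of maximal ideals. The name comes from the theory of MV-algebras \cite{dubpov}. For compact $X\subseteq\R^n$, let $\riesz(X)$ be the Riesz space of piecewise linear functions on $X$. Using Frenet frames as tangents of higher order, Cabrer and Mundici proved that {\it $\riesz(X)$ is strongly semisimple iff $X$ has no outgoing tangent of any order} \cite[Theorem 5.1]{cabmun}. For convex $X$ they deduced that this happens iff $X$ is a polytope \cite[Theorem 6.4]{cabmun}. The corresponding tangent criterion for MV-algebras is due to Busaniche and Mundici \cite{busmun} for two generators, and to Cabrer \cite{cab} for finitely many. Cabrer and Spada \cite{cabspa} extended it to all MV-algebras by passing to finitely generated subalgebras. All these results assume a strong unit and take their tangents in a finite-dimensional space. We remove both restrictions, and show that for Riesz spaces the absence of outgoing tangents is a form of polyhedrality.

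Frenet frames themselves do not serve in infinite dimension: by Example \ref{ex:hilbert}, both implications of the theorem of Cabrer and Mundici fail for compact subsets of Hilbert space. In Section \ref{sec:flags} we therefore replace a frame by a {\it flag}, that is, a total preorder on a group of functions. In $\R^n$ this gives back the outgoing Frenet tangents (Proposition \ref{prop:frenet}). In Section \ref{sec:groups} we prove that {\it a semisimple $\ell$-group is strongly semisimple iff its space of real homomorphisms has no outgoing tangent flag}. Flags are modelled on Panti's description of the prime ideals of free $\ell$-groups and Riesz spaces \cite{pan}, and on its treatment by ultrapowers in \cite{carlapspa}.

In Section \ref{sec:cones} we take tangents of the positive cone of a Riesz space $R$, rather than of its spectrum. The first-order tangents of Definition \ref{def:sb} then suffice, and they deal with one principal ideal at a time. This allows us to use a characterization of polyhedral cones going back to Mirkil \cite{mir} and Klee \cite{kle}, and leads to our main result, Theorem \ref{thm:main}: {\it all principal quotients of an arbitrary Riesz space $R$ are archimedean iff every finite-dimensional subspace of $R$ has a polyhedral positive cone.} It is enough to test subspaces of dimension three, and three is optimal.

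Ordered vector spaces with the latter property are called {\it coherent} \cite{weh,caiweh}. Caillot and Wehrung \cite{caiweh} showed that, among directed spaces with interpolation, they are the directed unions of simplicial subspaces. To our knowledge, coherence has not previously been identified with a condition on principal quotients. It is strictly weaker than finite presentability of all finitely generated Riesz subspaces, which was recently characterized by means of free products in \cite{martra}.

Theorem \ref{thm:sss} gives the companion description of strongly semisimple Riesz spaces. In the presence of a strong unit, they are the archimedean ones whose norm is polyhedral in the sense of Klee \cite{kle2}. Theorem \ref{thm:hull} returns to compact sets, now in any locally convex space. For $X\subseteq\R^n$ it says that {\it $X$ has no outgoing tangent iff $\conv(X\cap T)$ is a polytope for every simplex $T$.} It contains both theorems of \cite{cabmun} quoted above, and its proof does not use them.

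Section \ref{sec:examples} shows how far these results can go. Without a unit, a nonzero coherent Riesz space may have no maximal ideal. For $\ell$-groups the polyhedral criterion fails. No Borel condition on $X$ can replace the criteria above (Theorem \ref{thm:coanalytic}). Finally, a $d$-dimensional compact subset of $\R^n$ without outgoing tangents must contain a $d$-cell (Theorem \ref{thm:cell}).

Up to the last two theorems, the reader needs only the Minkowski-Weyl theorem on convex polyhedra and the elementary theory of $\ell$-groups and Riesz spaces, including the Yosida representation \cite{bkw,luxzaa}.

\section{Flags and Frenet frames}\label{sec:flags}

We first recall the tangents of \cite[Definitions 2.1 and 4.1]{cabmun}.

\begin{definition}\label{def:frenet}
Let $u=(u_1,\dots,u_k)$ be an orthonormal tuple in $\R^n$, with $k\geq1$. A sequence $x_i\to x$ has {\it Frenet frame} $u$ if, for each $j=1,\dots,k$, the normalized component of $x_i-x$ orthogonal to $u_1,\dots,u_{j-1}$ converges to $u_j$. If $X$ contains such a sequence, then $u$ is a {\it Frenet tangent of order $k$} of $X$ at $x$. It is {\it outgoing} if, for some $\lambda_1,\dots,\lambda_k>0$, the set
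\begin{equation}\label{eq:simplex}
\{x+t_1u_1+\dots+t_ku_k\mid 1\geq t_1/\lambda_1\geq\dots\geq t_k/\lambda_k>0\}
\end{equation}
is disjoint from $X$.
\end{definition}

The set \eqref{eq:simplex} is the simplex with vertices $x+\lambda_1u_1+\dots+\lambda_ju_j$ $(0\leq j\leq k)$, with its facet $t_k=0$ removed. For $k=1$ we obtain Definition \ref{def:sb}. The next definition needs neither a metric nor a dimension.

\begin{definition}\label{def:flag}
Let $A$ be an additive group of real functions on a set $E$. A {\it flag} is a proper subset $\Pi$ of $A$ with $\Pi+\Pi\subseteq\Pi$ and $\Pi\cup-\Pi=A$. We write $\Pi^>=\Pi\setminus-\Pi$ and $\Pi^0=\Pi\cap-\Pi$. A {\it cell} of $\Pi$ is a set
\begin{equation}\label{eq:cell}
\{y\in E\mid a_1(y)>0,\dots,a_r(y)>0,\ b_1(y)=\dots=b_s(y)=0\},
\end{equation}
where $r\geq1$, $s\geq0$, $a_j\in\Pi^>$ and $b_l\in\Pi^0$. When $s=0$ we call it an {\it open cell}. The flag $\Pi$ is {\it tangent} to $X\subseteq E$ if $X$ meets every open cell of $\Pi$. A tangent flag is {\it outgoing} if $X$ is disjoint from some cell of $\Pi$.
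\end{definition}

Note that $\Pi^0$ is a group and $\Pi^>+\Pi\subseteq\Pi^>$. When $E$ is a locally convex space and $A$ is not specified, $A$ will be the space of continuous affine functions on $E$.

\begin{proposition}\label{prop:frenet}
A nonempty compact set $X\subseteq\R^n$ has an outgoing tangent flag iff it has an outgoing Frenet tangent. Every outgoing Frenet tangent has order at most $n-1$.
\end{proposition}

\begin{proof}
Let $x\in\R^n$ and let $u=(u_1,\dots,u_k)$ be orthonormal, $0\leq k\leq n$. Complete $u$ to an orthonormal basis, let $s_1,\dots,s_n$ be the corresponding coordinates with origin $x$, and put $s_0=1$. Let $\Pi(x,u)$ be the flag of all $a=\sum_{j=0}^n\alpha_js_j$ such that $(\alpha_0,\dots,\alpha_k)$ is lexicographically nonnegative.

\smallskip\noindent{\it Claim 1.} Every flag $\Pi$ tangent to $X$ has the form $\Pi(x,u)$.

First, $\Pi$ is a convex cone. For suppose $a\in\Pi$, $t>0$ and $ta\notin\Pi$. For any integer $m>t$, both $-ta$ and $(m-t)a$ then lie in $\Pi^>$. They define an empty open cell, which is impossible.

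Being a proper convex cone, $\Pi$ lies in a half-space $\{\varphi_0\geq0\}$. Since $\Pi\cup-\Pi=A$, it contains $\{\varphi_0>0\}$. Repeating the argument in $\ker\varphi_0$, and so on, we find independent linear functionals $\varphi_0,\dots,\varphi_k$ on $A$ such that $a\in\Pi$ iff $(\varphi_0(a),\dots,\varphi_k(a))$ is lexicographically nonnegative.

Pick $a$ with $\varphi_0(a)>0$. If $\varphi_0(1)\leq0$, then $a-N\in\Pi^>$ for all $N>0$, so $a$ is unbounded on $X$. Hence we may assume $\varphi_0(1)=1$, which means that $\varphi_0$ is evaluation at a point $x$. The flag does not change if we multiply $\varphi_j$ by a positive number or add to it a combination of $\varphi_0,\dots,\varphi_{j-1}$. So we may assume that $\varphi_1,\dots,\varphi_k$ vanish on constants and, by the Gram-Schmidt process, that they are the derivatives along orthonormal vectors $u_1,\dots,u_k$.

\smallskip\noindent{\it Claim 2.} For $k\geq1$, the flag $\Pi(x,u)$ is tangent to $X$ iff $u$ is a Frenet tangent of $X$ at $x$. In that case one is outgoing iff the other is.

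For $0<\epsilon<1$ consider the following cells of $\Pi(x,u)$, the first of which is open:
\[
W_\epsilon=\{0<s_j<\epsilon s_{j-1}\ (1\leq j\leq k),\ \ |s_l|<\epsilon s_k\ (l>k)\},\qquad
W^0_\epsilon=W_\epsilon\cap\{s_l=0\ (l>k)\}.
\]
If the first nonzero coefficient of $a$ is $\alpha_j>0$, with $j\leq k$, then $a\geq s_j(\alpha_j-\epsilon\sum_{l>j}|\alpha_l|)$ on $W_\epsilon$. Thus every open cell contains some $W_\epsilon$, and every cell contains some $W_\epsilon^0$. Up to finitely many terms, a sequence converges to $x$ with Frenet frame $u$ iff it eventually enters and stays in each $W_\epsilon$. This proves the first assertion. Every set \eqref{eq:simplex} contains some $W^0_\epsilon$, and $W^0_\epsilon$ contains the set \eqref{eq:simplex} with $\lambda_j=(\epsilon/2)^j$. This proves the second.

\smallskip
If $k=0$, tangency means $x\in X$, and every cell contains $x$. If $k=n$, then $W^0_\epsilon=W_\epsilon$. In neither case is a tangent flag outgoing, and the proposition follows.
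\end{proof}

The bound on the order was already observed, for rationally outgoing tangents, in \cite{cab}. Example \ref{ex:order} shows that it is sharp.

\section{Tangent flags and principal ideals}\label{sec:groups}

The principal ideal generated by $g$ is $\langle g\rangle=\{f\mid |f|\leq m|g|\text{ for some }m=1,2,\dots\}$. For a function $f$ on $X$ we write $Zf=f^{-1}(0)$. The $\ell$-group generated by a group $A$ of functions consists of the finite joins of finite meets of elements of $A$. It is a Riesz space when $A$ is a linear space.

\begin{theorem}\label{thm:flag}
Let $A$ be an additive group of real functions on a set $E$, let $\emptyset\neq X\subseteq E$, and let $G$ be the $\ell$-group generated by the restrictions to $X$ of the elements of $A$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $X$ has an outgoing tangent flag.
\item[(ii)] There are $f,g\in G$ with $Zg\subseteq Zf$ and $f\notin\langle g\rangle$.
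\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Let $\Pi$ be tangent to $X$, and let its cell \eqref{eq:cell} be disjoint from $X$. On $X$ put $f=(a_1\wedge\dots\wedge a_r)\vee0$ and $g=|b_1|+\dots+|b_s|$. Then $Zg\subseteq Zf$. For each $m$, the finitely many functions $a_j+m(\pm b_1\pm\dots\pm b_s)$ lie in $\Pi^>$. Hence they are all positive at some point of $X$, and at that point $f>mg$.

\smallskip
(ii)$\Rightarrow$(i) We may assume $f,g\geq0$. Choose $x_m\in X$ with $f(x_m)>mg(x_m)$. Write $f$ and $g$ as joins of meets of functions $c_1,\dots,c_p\in A$. After passing to a subsequence and renumbering the $c_j$, all $x_m$ lie in
\[
P=\{y\in E\mid c_1(y)\leq\dots\leq c_p(y)\}.
\]
There are $\alpha,\beta\in\{c_1,\dots,c_p\}$ such that $f=\alpha$ and $g=\beta$ on $X\cap P$. In particular, $\alpha(x_m)>0$ and $\beta(x_m)/\alpha(x_m)\to0$. Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers, and set
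\[
\Lambda(a)=\lim_{\mathcal U}\frac{a(x_m)}{\alpha(x_m)}\in[-\infty,+\infty],\qquad \Pi=\{a\in A\mid \Lambda(a)\geq0\}.
\]
Then $\Pi$ is a flag, with $\Pi^>=\{\Lambda>0\}$ and $\Pi^0=\{\Lambda=0\}$. Any finitely many elements of $\Pi^>$ are simultaneously positive at some $x_m$, so $\Pi$ is tangent to $X$.

We have $\alpha\in\Pi^>$, $\beta\in\Pi^0$ and $c_{j+1}-c_j\in\Pi$ for $1\leq j<p$. Consider the cell defined by $\alpha>0$, by $\beta=0$, and by $c_{j+1}-c_j>0$ or $c_{j+1}-c_j=0$ according as this difference lies in $\Pi^>$ or in $\Pi^0$. This cell is contained in $P$. A point of $X$ in it would belong to $Zg\setminus Zf$. Hence $\Pi$ is outgoing.
\end{proof}

By H\"older's theorem, the maximal ideals of an $\ell$-group are the kernels of its nonzero homomorphisms into $\R$. The $\ell$-group is {\it semisimple} if these homomorphisms separate its elements. Since $\{0\}$ is principal, strong semisimplicity implies semisimplicity. The whole $\ell$-group counts as the intersection of the empty family of maximal ideals.

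For a nonempty compact subset $X$ of a Hausdorff locally convex space, let $\riesz(X)$ be the Riesz space of functions on $X$ generated by the continuous affine functions. In $\R^n$ this agrees with the notation of the Introduction, because a piecewise linear function on a cube is a join of meets of affine functions \cite{ovc}. By the Yosida representation, the maximal ideals of $\riesz(X)$ correspond to the points of $X$.

\begin{corollary}\label{cor:flag}
\begin{itemize}
\item[(a)] Let $G$ be a semisimple $\ell$-group, generated by a subgroup $A$. Regard $A$ as a group of functions on the set $X$ of all homomorphisms $G\to\R$. Then $G$ is strongly semisimple iff $X$ has no outgoing tangent flag.
\item[(b)] For any nonempty compact subset $X$ of a Hausdorff locally convex space, $\riesz(X)$ is strongly semisimple iff $X$ has no outgoing tangent flag.
\end{itemize}
\end{corollary}

\begin{proof}
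In both cases, $f$ lies in all maximal ideals containing $g$ iff $Zg\subseteq Zf$. Now apply Theorem \ref{thm:flag}.
\end{proof}

Part (a) applies to Riesz spaces and, through the equivalence of \cite{mun}, to MV-algebras. Part (b) and Proposition \ref{prop:frenet} give back \cite[Theorem 5.1]{cabmun}.

\section{Severi-Bouligand tangents of convex cones}\label{sec:cones}

Let $Q$ be a convex subset of a finite-dimensional space, and let $x\in Q$. The Severi-Bouligand tangents of $Q$ at $x$ are the unit vectors in the closure of the cone $\R_{\geq0}(Q-x)$. The outgoing ones are those outside this cone. Therefore,
\begin{equation}\label{eq:closed}
Q\text{ has no outgoing Severi-Bouligand tangent at }x\iff \R_{\geq0}(Q-x)\text{ is closed.}
\end{equation}
All our convex cones contain $0$. If $Q$ is a convex cone, then $\R_{\geq0}(Q-x)=Q+\R x$.

The following lemma and its corollary are essentially contained in \cite{mir,kle}. We include the short proofs.

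\begin{lemma}\label{lem:klee}
Let $K$ be a convex cone in a finite-dimensional space $V$. If $K+\R g$ is closed for every $g\in K$, then $K$ is polyhedral.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, the case $V=\{0\}$ being trivial. Taking $g=0$ shows that $K$ is closed.

Fix $0\neq g\in K$, and let $q\colon V\to V/\R g$ be the quotient map. For $h\in K$, the preimage of $q(K)+\R q(h)$ is $K+\R g+\R h=K+\R(g+h)$, which is closed. By induction, $q(K)$ is generated by finitely many vectors $q(a_1),\dots,q(a_r)$ with $a_j\in K$. Let $P_g\subseteq K$ be the cone generated by $g,a_1,\dots,a_r$. Then $K\subseteq P_g+\R g$.

Write $P_g$ as the solution set of finitely many linear inequalities. Those that are equalities at $g$ hold on $P_g+\R g$, hence on $K$. The others hold in a neighbourhood $U_g$ of $g$. Thus $K\cap U_g\subseteq P_g$. Finitely many sets $U_g$ cover the intersection of $K$ with the unit sphere, and $K$ is the sum of the corresponding cones $P_g$.
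\end{proof}

\begin{corollary}\label{cor:klee}
A compact convex set $Q\subseteq\R^m$ without outgoing Severi-Bouligand tangents is a polytope.
\end{corollary}

\begin{proof}
The cone $K$ generated by $\{1\}\times Q$ is closed. For $x\in Q$, the set $K+\R(1,x)=\R(1,x)+(\{0\}\times\R_{\geq0}(Q-x))$ is closed by \eqref{eq:closed}. So $K$ is polyhedral.
\end{proof}

Let now $R$ be a Riesz space with positive cone $R^+$. For a linear subspace $V$ of $R$, put $V^+=V\cap R^+$. Subspaces are not assumed to be closed under the lattice operations.

\begin{definition}
The cone $R^+$ has an {\it outgoing tangent at} $g\in R^+$ if $V^+$ has an outgoing Severi-Bouligand tangent at $g$, for some finite-dimensional subspace $V$ containing $g$.
\end{definition}

By \eqref{eq:closed}, the choice of a euclidean norm on $V$ is immaterial. The next lemma is a finite-dimensional form of Veksler's theorem that a quotient is archimedean iff the ideal is uniformly closed (see \cite{luxzaa}).

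\begin{lemma}\label{lem:local}
For every Riesz space $R$ and every $g\in R^+$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $R/\langle g\rangle$ is archimedean.
\item[(b)] $R^+$ has no outgoing tangent at $g$.
\item[(c)] $V^++\R g$ is closed for every finite-dimensional subspace $V$ containing $g$.
\item[(d)] $V^++\R g$ is closed for every subspace $V$ containing $g$ with $\dim V\leq3$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $[v]$ for the class of $v$ modulo $\langle g\rangle$. We have $[v]\geq0$ iff $v^-\leq mg$ for some $m$, iff $v+mg\geq0$ for some $m$. Hence, whenever $g\in V$,
\begin{equation}\label{eq:feasible}
V^++\R g=\{v\in V\mid v^-\in\langle g\rangle\}=\{v\in V\mid [v]\geq0\}.
\end{equation}
The equivalence (b)$\Leftrightarrow$(c) is \eqref{eq:closed}, and (c)$\Rightarrow$(d) is trivial.

(a)$\Rightarrow$(c) Let $v_i\to v$ in $V$, with $[v_i]\geq0$. If $e$ is the sum of the absolute values of a basis of $V$, then $|v-v_i|\leq\epsilon_ie$ with $\epsilon_i\to0$. Thus $[v^-]\leq\epsilon_i[e]$ for all $i$, whence $[v^-]=0$.

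(d)$\Rightarrow$(a) Let $e,f\geq0$ satisfy $m[f]\leq[e]$ for all $m$, and let $V$ be spanned by $e,f,g$. By \eqref{eq:feasible}, each $e/m-f$ lies in $V^++\R g$. So does the limit $-f$, whence $[f]=0$.
\end{proof}

\section{Polyhedrality and strong semisimplicity}\label{sec:main}

A Riesz space is {\it coherent} if $V^+$ is a polyhedral cone for each of its finite-dimensional subspaces $V$. A subspace is {\it simplicial} if, with the inherited order, it is isomorphic to some $\R^m$ with the coordinatewise order. A linear map $\Phi$ is an {\it order embedding} if $\Phi(v)\geq0$ is equivalent to $v\geq0$.

Every finite subset of a Riesz space lies in a nonzero finite-dimensional subspace $V$ spanned by positive elements, unless the space is $\{0\}$. Suppose the pointed, full-dimensional cone $V^+$ is polyhedral. Let $\varphi_1\geq0,\dots,\varphi_m\geq0$ be its facet inequalities, and choose $g_i$ in the relative interior of the $i$th facet. Then $\Phi=(\varphi_1,\dots,\varphi_m)$ is an order embedding of $V$ into $\R^m$ whose range contains a strictly positive vector, and
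\begin{equation}\label{eq:facets}
\varphi_i(g_i)=0,\qquad\varphi_j(g_i)>0\ \ (j\neq i),\qquad V^++\R g_i=\{v\in V\mid\varphi_i(v)\geq0\}.
\end{equation}

\begin{theorem}\label{thm:main}
For every Riesz space $R$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] Every principal quotient of $R$ is archimedean.
\item[(ii)] $R^+$ has no outgoing tangent.
\item[(iii)] $R$ is coherent.
\item[(iv)] $V^+$ is polyhedral for every subspace $V$ with $\dim V\leq3$.
\item[(v)] $R$ is a directed union of simplicial subspaces.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Leftrightarrow$(ii) This is Lemma \ref{lem:local}.

(i)$\Rightarrow$(iii) By Lemma \ref{lem:local}(c), each cone $V^+$ satisfies the hypothesis of Lemma \ref{lem:klee}.

(iii)$\Rightarrow$(iv) This is trivial.

(iv)$\Rightarrow$(i) If $V^+$ is polyhedral, then $V^++\R g$ is finitely generated, hence closed. Apply Lemma \ref{lem:local}(d).

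(v)$\Rightarrow$(iii) A linear section of an orthant is polyhedral.

(iii)$\Rightarrow$(v) This is a case of the theorem of Caillot and Wehrung \cite{caiweh}; for Riesz spaces there is a direct argument. It suffices to include a subspace $V$ as in \eqref{eq:facets} in a simplicial one.

We first extend $\Phi^{-1}$ to a positive linear map $S\colon\R^m\to R$, one dimension at a time. Suppose $S$ is defined and positive on a subspace $W\supseteq\Phi(V)$, and let $w\notin W$. The convex polyhedron $\{a\in W\mid a\leq w\}$ is nonempty, since $W$ contains a strictly positive vector. By the Minkowski-Weyl theorem it equals $\conv(a_1,\dots,a_r)-W^+$ for suitable $a_j$. Put $Sw=Sa_1\vee\dots\vee Sa_r$. For $a,b\in W$, we have $Sa\leq Sw$ whenever $a\leq w$, and $Sw\leq Sb$ whenever $w\leq b$. So the extension to $W+\R w$ is positive.

Now suppose $St\geq0$ and $t_i<0$ for some $t\in\R^m$. Choose $v\in V$ with $\varphi_i(v)=t_i$. By \eqref{eq:facets}, $\Phi(v+Mg_i)\geq t$ for large $M$. Applying $S$ gives $v+Mg_i\geq0$, although $\varphi_i(v+Mg_i)<0$. This contradiction shows that $S$ is an order embedding. Its range is simplicial and contains $V$.
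\end{proof}

\begin{remark}
In (iv), $3$ cannot be replaced by $2$. In any archimedean Riesz space the cones $V^+$ are closed, by Lemma \ref{lem:local} with $g=0$. Hence they are polyhedral when $\dim V\leq2$. But in $C[0,1]$ the positive cone of the span of $1,t,t^2$ has infinitely many extreme rays, generated by the functions $(t-a)^2$ with $0\leq a\leq1$.
\end{remark}

Without a unit, condition (i) is weaker than strong semisimplicity (Example \ref{ex:nomax}). The stronger property has a description of the same kind.

\begin{theorem}\label{thm:sss}
For every Riesz space $R$, the following conditions are equivalent, and imply that $R$ is coherent:
\begin{itemize}
\item[(I)] $R$ is strongly semisimple.
\item[(II)] For every finite-dimensional subspace $V$, some Riesz homomorphism $R\to\R^m$ restricts to an order embedding of $V$.
\item[(III)] The same holds for every subspace $V$ with $\dim V\leq2$.
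\end{itemize}
If $R$ has a strong unit $e$, they are also equivalent to coherence, and to each of the following conditions on the norm $\|f\|=\inf\{t>0\mid |f|\leq te\}$:
\begin{itemize}
\item[(IV)] $R$ is archimedean, and the unit ball of every finite-dimensional subspace is a polytope.
\item[(V)] $R$ is archimedean, and the unit ball of every subspace of dimension at most $2$ is a polytope.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $R\neq\{0\}$.

(I)$\Rightarrow$(II) Each principal quotient of $R$ embeds into a power of $\R$. Hence $R$ is coherent by Theorem \ref{thm:main}, and we may assume that $V$ is as in \eqref{eq:facets}. Fix $i$, and choose $v\in V$ with $\varphi_i(v)<0$. By \eqref{eq:feasible} and \eqref{eq:facets}, $v^-\notin\langle g_i\rangle$. So there is a Riesz homomorphism $\chi_i\colon R\to\R$ with $\chi_i(g_i)=0$ and $\chi_i(v)<0$. Its restriction to $V$ is nonzero, and is nonnegative on the half-space $V^++\R g_i$. It is therefore a positive multiple of $\varphi_i$. The homomorphism $(\chi_1,\dots,\chi_m)$ is as required.

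(II)$\Rightarrow$(III) This is trivial.

(III)$\Rightarrow$(I) Let $f,g\geq0$ with $f\notin\langle g\rangle$. Choose a Riesz homomorphism $(\chi_1,\dots,\chi_m)$ that is an order embedding on the span of $f$ and $g$. If $\chi_i(g)=0$ always implied $\chi_i(f)=0$, then $f\leq Mg$ for large $M$. Hence some $\ker\chi_i$ is a maximal ideal containing $g$ but not $f$.

\smallskip
Now let $e$ be a strong unit. If $R$ is coherent, then it is archimedean. The unit ball of a finite-dimensional subspace $V$ is $\{v\in V\mid e\pm v\in(V+\R e)^+\}$, a bounded convex polyhedron. Thus coherence implies (IV), which implies (V).

(V)$\Rightarrow$(I) Represent $R$ by continuous functions on its maximal spectrum $X$, with $e=1$. The norm is then the supremum norm. Let $0\leq g\leq1$, and let $f\geq0$ vanish on $Zg$. We must show that $f\in\langle g\rangle$, and may assume $Zg\neq\emptyset$.

By (V), the nondecreasing function $t\mapsto\|1-g+tf\|$, $t\geq0$, is a maximum of finitely many affine functions. So it equals $1+ct$ on some interval $[0,\delta]$, with $c\geq0$ and $\delta>0$. For $0<t\leq\delta$, let $x_t$ be a point where the norm is attained. Then $tf(x_t)-g(x_t)=ct$, whence $f(x_t)\geq c$ and $g(x_t)\leq t\|f\|$. At a cluster point of the $x_t$ as $t\to0$, we have $g=0$ and $f\geq c$. Therefore $c=0$, and $\delta f\leq g$.
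\end{proof}

We now return to compact sets. By a {\it polyhedral region} of a locally convex space we mean an intersection of finitely many closed half-spaces. The whole space is allowed, and the empty set counts as a polytope.

\begin{theorem}\label{thm:hull}
Let $X$ be a nonempty compact subset of a Hausdorff locally convex space $E$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\riesz(X)$ is strongly semisimple.
\item[(b)] $X$ has no outgoing tangent flag.
\item[(c)] $\conv L(X\cap P)$ is a polytope, for every polyhedral region $P$ and every continuous linear map $L\colon E\to\R^m$, $m=1,2,\dots$.
\item[(d)] $\conv L(X\cap P)$ has no outgoing Severi-Bouligand tangent, for every polyhedral region $P$ and every continuous linear map $L\colon E\to\R^2$.
\end{itemize}
If $E=\R^n$, they are also equivalent to each of the following:
\begin{itemize}
\item[(e)] $X$ has no outgoing Frenet tangent of order at most $n-1$.
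\item[(f)] $\conv(X\cap T)$ is a polytope for every $n$-simplex $T$.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary \ref{cor:flag} gives (a)$\Leftrightarrow$(b), and Proposition \ref{prop:frenet} gives (b)$\Leftrightarrow$(e). Condition (c) implies (f), and by \eqref{eq:closed} it implies (d).

(a)$\Rightarrow$(c) Write $P=\{a_1\geq0,\dots,a_r\geq0\}$ with continuous affine $a_j$, and suppose $Y=X\cap P$ is nonempty. Then $Y=Zg$ for $g=a_1^-+\dots+a_r^-\in\riesz(X)$. By (a), the kernel of the restriction map $\riesz(X)\to\riesz(Y)$ is $\langle g\rangle$. Every principal quotient of $\riesz(Y)$ is therefore a principal quotient of $\riesz(X)$. By Theorem \ref{thm:main}, $\riesz(Y)$ is coherent. Consequently, the cone
\[
\{(s,\xi)\in\R\times\R^m\mid s+\xi\cdot L(y)\geq0\text{ for all }y\in Y\}
\]
is polyhedral, being a linear preimage of a polyhedral cone. Its finitely many generators give inequalities defining the compact convex set $\conv L(Y)$.

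(d)$\Rightarrow$(a) Let $f,g\geq0$ in $\riesz(X)$ satisfy $Zg\subseteq Zf$. As in the proof of Theorem \ref{thm:flag}, $E$ is covered by finitely many polyhedral regions $P$ such that $f$ and $g$ agree on $X\cap P$ with continuous affine functions. For each such $P$, the compact set
\[
H=\{(f(y),g(y))\mid y\in X\cap P\}
\]
is a translate of a set $L(X\cap P)$. By Corollary \ref{cor:klee}, $\conv H$ has finitely many extreme points. They belong to $H$, so at each of them the first coordinate vanishes if the second does. Hence some inequality $f\leq mg$ holds at all of them, and so throughout $X\cap P$. It follows that $f\in\langle g\rangle$.

(f)$\Rightarrow$(a) Argue in the same way, covering $X$ by finitely many $n$-simplexes $T$ on which piecewise linear extensions of $f$ and $g$ are affine. Now $\conv H$ is an affine image of the polytope $\conv(X\cap T)$.
\end{proof}

When $X\subseteq\R^n$ is convex, (f) says precisely that $X$ is a polytope, as one sees by taking $T\supseteq X$. This is \cite[Theorem 6.4]{cabmun}.

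\section{Examples and Further Results}\label{sec:examples}

No order can be omitted from Theorem \ref{thm:hull}(e):

\begin{example}\label{ex:order}
For $1\leq k\leq n-1$, let $X\subseteq\R^n$ be the union of the cube $[-1,1]^{k-1}\times\{0\}$ and the points
\[
(t,t^2,\dots,t^{k+1},0,\dots,0),\qquad t=1/2,1/3,\dots.
\]
The tangents of the cube are not outgoing, by Theorem \ref{thm:hull}. Every other Frenet tangent is a frame $(e_1,\dots,e_j)$ of standard basis vectors at the origin, with $j\leq k+1$. The corresponding sets $W^0_\epsilon$ meet the cube when $j<k$. They contain almost all the added points when $j=k+1$, and are disjoint from $X$ when $j=k$. Thus $X$ has exactly one outgoing Frenet tangent, and its order is $k$.
\end{example}

Definition \ref{def:frenet} makes sense in the Hilbert space $\ell_2$, but there it does not detect strong semisimplicity:

\begin{example}\label{ex:hilbert}
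(1) Let $X=\{x\in\ell_2\mid\sum_j j|x_j|\leq1\}$, the closed convex hull of the vectors $\pm e_j/j$. This set is compact.

For any continuous linear $L\colon\ell_2\to\R^m$, finitely many of the vectors $\pm Le_j/j$ have as convex hull a neighbourhood of $0$ in the range of $L$. This neighbourhood contains all but finitely many of the others, so $L(X)$ is a polytope. Adjoining to $L$ the linear forms that define a polyhedral region $P$, we see that $L(X\cap P)$ is a polytope too. By Theorem \ref{thm:hull}, $\riesz(X)$ is strongly semisimple.

However, let $u=(1,1/2,1/3,\dots)$. Small positive multiples of the truncations of $u$ lie in $X$, while no positive multiple of $u$ does. So $u/\|u\|$ is an outgoing tangent of $X$ at $0$.

\smallskip
(2) Let $X$ consist of $0$ and the points $p_j=j^{-1}e_j+j^{-2}e_1+j^{-3}e_2$, $j\geq3$. Since $p_j/\|p_j\|-e_j\to0$, the compact set $X$ has no Frenet tangent at all. The first two coordinate functions have the same zero set in $X$, and their ratio at $p_j$ is $j$. So $\riesz(X)$ is not strongly semisimple.
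\end{example}

Theorems \ref{thm:main} and \ref{thm:sss} describe different classes:

\begin{example}\label{ex:nomax}
{\it There is a nonzero coherent Riesz space without maximal ideals.}

Let $I$ be the smallest set of symbols that contains the positive integers, and contains the pair $(i,c)$ whenever $i\in I$ and $c=(c_1,c_2,\dots)$ is a real sequence. Call a finite set $F\subseteq I$ {\it closed} if $(i,c)\in F$ implies $i\in F$. For closed $F$, let $P_F$ be the set of all $t\in\R^F$ such that
\begin{equation}\label{eq:kill}
t_{(i,c)}\ \geq\ n\Bigl(|t_i|-\bigl|t_n-c_n|t_i|\bigr|\Bigr)
\end{equation}
for all pairs $(i,c)\in F$ and all integers $n\in F$. Let $R_F$ be the Riesz space of functions on $P_F$ generated by the coordinates. Given finitely many elements of $R_F$, we can write $P_F$ as a finite union of polyhedral cones on which they are all linear. The positivity of their linear combinations is then decided on finitely many rays. Thus $R_F$ is coherent.

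For closed $F\subseteq F'$, the projection $P_{F'}\to P_F$ is onto. Indeed, adjoin the new indices one at a time, keeping the set closed, and give each new coordinate a sufficiently large value. This works because a new pair occurs only on the left of \eqref{eq:kill}, while for a new integer $n$ the right side tends to $-\infty$ as $t_n\to+\infty$. Hence $R_F$ embeds into $R_{F'}$, and the directed union $R$ of the $R_F$ is nonzero and coherent.

Let $\chi\colon R\to\R$ be a Riesz homomorphism, and let $t_i$ be its value on the $i$th coordinate function. These numbers satisfy all the inequalities \eqref{eq:kill}. If some $t_i\neq0$, then the choice $c_n=t_n/|t_i|$ gives $t_{(i,c)}\geq n|t_i|$ for all $n$, which is absurd. So $\chi=0$.
\end{example}

The flag criterion holds for all $\ell$-groups, but the polyhedral one needs real scalars:

\begin{example}
The circle $X=\{x^2+y^2=3\}$ has no rational point, and hence no rational tangent line. Let $G$ be the $\ell$-group of functions on $X$ generated by $1,x,y$. An integer combination $a+bx+cy$ is nonnegative iff $a\geq\sqrt{3(b^2+c^2)}$, which is not a polyhedral condition.

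Nevertheless, $G$ is strongly semisimple. Let $f,g\geq0$ in $G$ satisfy $Zg\subseteq Zf$, and let $p\in Zg$. On a short arc with endpoint $p$, the functions $f$ and $g$ agree with affine functions $\alpha$ and $\beta$ having integer coefficients. If $\beta=0$, then $f=0$ on the arc. Otherwise the line $\beta=0$ crosses $X$ transversally at $p$, and since $\alpha(p)=0$, the ratio $f/g$ is bounded near $p$ on the arc. By compactness, $f\in\langle g\rangle$.
\end{example}

Conditions (e) and (f) of Theorem \ref{thm:hull} quantify over uncountably many objects. This cannot be avoided. We give the space $\mathcal K(\R^n)$ of nonempty compact sets the Hausdorff metric, and refer to \cite{kec} for descriptive set theory.

\begin{theorem}\label{thm:coanalytic}
For $n\geq2$, the set of all $X\in\mathcal K(\R^n)$ such that $\riesz(X)$ is strongly semisimple is complete coanalytic, and hence not Borel. In particular, no fixed countable family of simplexes suffices in Theorem \ref{thm:hull}{\rm(f)}.
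\end{theorem}

\begin{proof}
Intersection of compact sets is a Borel operation, taking convex hulls is continuous, and the polytopes form an $F_\sigma$ set. So ``$\conv(X\cap T)$ is a polytope'' is a Borel condition on $(X,T)$, and (f) is coanalytic. A countable family of simplexes would make it Borel.

The set of well-founded trees on $\{1,2,\dots\}$ is complete coanalytic \cite{kec}. We reduce it continuously to our set. Since $\riesz(X)$ does not change when $\R^2$ is included in $\R^n$, we may take $n=2$.

For a finite sequence $s$ of positive integers, let $|s|$ be its length and $sj$ its extension by $j$. Put $a_\emptyset=0$, $l_\emptyset=1$, and
\[
a_{sj}=a_s+2^{-j}l_s,\qquad h_{sj}=4^{-j}l_s,\qquad l_{sj}=2^{-|s|-j}h_{sj},\qquad I_s=[a_s,a_s+l_s].
\]
For fixed $s$, the intervals $I_{sj}$ are pairwise disjoint, lie in $I_s\setminus\{a_s\}$, and accumulate only at $a_s$. For $s\neq\emptyset$ we have $l_s\leq2^{-|s|}h_s$, and $h_t\leq h_s$ whenever $t$ extends $s$. To a tree $\tau$ we associate the comb
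\[
X_\tau=([0,1]\times\{0\})\cup\bigcup_{\emptyset\neq s\in\tau}\{a_s\}\times[0,h_s].
\]
For each $\epsilon>0$, only finitely many $h_s$ exceed $\epsilon$. Hence $X_\tau$ is compact and depends continuously on $\tau$.

\smallskip\noindent{\it Claim.} $X_\tau$ has an outgoing Severi-Bouligand tangent iff $\tau$ has an infinite branch.

Let $s_1,s_2,\dots$ be the nodes of an infinite branch, with $|s_m|=m$, and let $a$ be the common point of the intervals $I_{s_m}$. No $a_t$ equals $a$, because $a_t$ lies in no interval of level $|t|+1$. The tips $(a_{s_m},h_{s_m})$ converge to $(a,0)$, and $|a_{s_m}-a|\leq2^{-m}h_{s_m}$. Thus $(0,1)$ is an outgoing tangent at $(a,0)$.

Conversely, let $\tau$ be well-founded. Near a point of positive height, $X_\tau$ is a segment. Consider then a point $(a,0)$, and let $s$ be the longest sequence in $\tau\cup\{\emptyset\}$ with $a\in I_s$. The teeth indexed by sequences incomparable with $s$ stay at positive distance from $(a,0)$. So do the teeth indexed by proper extensions of $s$, unless $a=a_s$. In that case, a point on a tooth indexed by an extension of $sj$ has height at most $2^{-j}$ times its horizontal distance from $a$. Such points can only produce the tangent $(1,0)$. Only finitely many teeth remain. Therefore every tangent at $(a,0)$ points along the base, or along a tooth standing at $(a,0)$, and is not outgoing.

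\smallskip
The claim and Theorem \ref{thm:hull}(e) complete the proof.
\end{proof}

Despite this complexity, the absence of outgoing tangents restricts the topology of $X$.

\begin{theorem}\label{thm:cell}
Let $X\subseteq\R^n$ be compact, of covering dimension $d\geq1$, with $\riesz(X)$ strongly semisimple. Then, after a permutation of the coordinates, $X$ contains the graph of a Lipschitz map from a $d$-cube into $\R^{n-d}$. In particular, $X$ cannot be a pseudo-arc.
\end{theorem}

\begin{proof}
We first recall N\"obeling's observation that some projection of $X$ onto $d$ coordinates has an interior point. Otherwise all these projections are nowhere dense. By Baire's theorem, some translate of $X$ then consists of points with at most $d-1$ rational coordinates. These points form a space of dimension $d-1$ \cite{hurwal}, a contradiction.

Let $X_m$ be the projection of $X$ onto the first $m$ coordinates. We may assume that $X_d$ contains a $d$-cube. Each $\riesz(X_m)$ embeds into $\riesz(X)$, so it is coherent. By Theorems \ref{thm:sss} and \ref{thm:hull}, $X_m$ has no outgoing tangent.

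Suppose that $d\leq m<n$ and that $X_m$ contains the graph $\Gamma$ of a Lipschitz map on a closed $d$-cube. The function $h(y)=\min\{t\mid(y,t)\in X_{m+1}\}$ is bounded and lower semicontinuous on $\Gamma$. Hence the sets
\[
\Gamma_N=\{y\in\Gamma\mid h(z)\geq h(y)-N\|z-y\|\text{ for all }z\in\Gamma\},\qquad N=1,2,\dots,
\]
are closed. They also cover $\Gamma$. For otherwise there are $y,z_N\in\Gamma$ with $h(y)-h(z_N)>N\|z_N-y\|$ for all $N$. Boundedness gives $z_N\to y$, and semicontinuity gives $h(z_N)\to h(y)$. Then $-e_{m+1}$ is a tangent of $X_{m+1}$ at $(y,h(y))$, and it is outgoing by the minimality of $h(y)$.

By Baire's theorem, some $\Gamma_N$ contains the part of $\Gamma$ above a smaller $d$-cube. On that part $h$ is Lipschitz. So $X_{m+1}$ contains a Lipschitz graph over the smaller cube, and induction on $m$ concludes the proof.
\end{proof}

\end{document}
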